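\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\var}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
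\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}

\title[Relaxation limit of the Jin-Xin system with shocks]{Zero relaxation limit of the multi-dimensional Jin-Xin system to curved shock fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jin-Xin approximation, relaxation limit, multi-dimensional shocks, symmetrizers}

\begin{document}

\begin{abstract}
We prove that curved shock fronts of multi-dimensional systems of conservation laws are limits of smooth solutions of the Jin-Xin relaxation system. The shock may have any amplitude and curvature, provided that it is uniformly stable in the sense of Majda and that its planar relaxation profiles are spectrally stable. For prepared data, convergence holds as long as the front stays smooth, at the sharp rate $\var^{1/p}$ in $L^p_{\rm loc}$. No stability assumption is needed for weak shocks of the compressible Euler equations, in any dimension. The proof rests on a linear estimate across the shock layer, obtained from an effective flux and a duality construction of Kreiss-type symmetrizers.
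\end{abstract}
\maketitle

\section{Introduction}

Relaxation models replace a conservation law by a larger system whose nonlinearity sits in a stiff source term. They describe media close to local equilibrium \cite{Liu,CLL}, and they underlie a widely used family of shock-capturing schemes. This paper concerns the model of Jin and Xin \cite{JX} in dimension $d\ge2$:
\begin{equation}\label{JX}
\left\{\begin{aligned}
&\pa_tu+\sum_{i=1}^d\pa_iv_i=0,\\
&\pa_tv_i+a_i\pa_iu=-\frac1\var\big(v_i-f_i(u)\big),\qquad i=1,\dots,d.
\end{aligned}\right.
\end{equation}
Here $\var>0$ is the relaxation time, the $a_i$ are positive constants, and $u,v_i\in\R^n$. The fluxes $f_i$ are smooth on an open set $\cU\subset\R^n$. With $A_i=f_i'$, we assume:
\begin{itemize}
\item[(H1)] There is a smooth symmetric positive definite $S(u)$ such that all the $SA_i$ are symmetric, and the eigenvalues of $\sum_i\xi_iA_i(u)$ have constant multiplicities for $\xi\neq0$.
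\item[(H2)] For some $\kappa<1$, $\sum_i|A_i(u)|^2/a_i\le\kappa^2$ on $\cU$, where $|\cdot|$ is the operator norm of a fixed Euclidean structure.
\end{itemize}
The subcharacteristic condition (H2) holds on any relatively compact set of states once the $a_i$ are large. When $\var\to0$, one expects $v_i=f_i(u)$ and
\begin{equation}\label{CL}
\pa_tu+\sum_{i=1}^d\pa_if_i(u)=0 .
\end{equation}

The model also has a diffusive scaling, whose limit is parabolic. In that scaling Crin-Barat and Shou \cite{CBS} justified the multi-dimensional limit for small data, globally in time; see also \cite{CBSZ}. They observe that for \eqref{JX} their approach can only be expected to work locally in time, because \eqref{CL} forms shocks. Yet shocks are what \eqref{JX} was designed to capture.

In one dimension the limit in the presence of shocks is well understood. We mention Natalini \cite{Nat} for scalar laws, Serre \cite{Se} for systems with invariant domains, and Bianchini \cite{Bi} for small $BV$ data. In several dimensions, convergence is known for smooth solutions \cite{Yong} and for scalar laws \cite{HT}. There are also results on the large-time stability of planar profiles at fixed $\var$ \cite{LX,KZ,Kw}, the most recent being that of Sroczinski and Zumbrun \cite{SZ}. To our knowledge, no convergence result covers a curved shock of a system.

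The closest earlier work concerns parabolic regularizations. After the one-dimensional theorem of Goodman and Xin \cite{GX}, Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ,GMWZ2} showed that Majda's shock fronts \cite{Ma1,Ma2} are vanishing viscosity limits under an Evans function condition. Freist\"uhler and Szmolyan \cite{FS} verified such a condition for weak viscous shocks. For a recent relative entropy approach to planar shocks, see \cite{CCVW}. These results do not apply to \eqref{JX}, which is hyperbolic and has no smoothing effect.

We prove that Majda's fronts are limits of \eqref{JX}, under the natural spectral condition on the planar profiles (Theorem \ref{Thm1}). To obtain an unconditional statement for gas dynamics, we then check this condition for weak shocks (Theorem \ref{Thm2} and Corollary \ref{Euler}).

The main difficulty is that the linearized operator has coefficients of size $1/\var$ in the shock layer, so that Gr\"onwall's lemma only gives growth like $e^{Ct/\var}$. Three ingredients replace this by a polynomial bound.
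\begin{itemize}
\item We remove the displacement of the front from the unknown, an idea taken from \cite{GMWZ}. Two energy estimates then control everything by quantities localized in the layer.
\item At low frequencies we introduce an effective flux, which solves a viscous perturbation of Majda's linearized problem. It plays the role of the effective unknown in \cite{CBS}; flux variables are also used for Evans functions in \cite{BHLZ}. It spares us any conjugation of the layer to constant coefficients.
\item We construct symmetrizers for this problem by the Hahn--Banach theorem. The method of symmetrizers is due to Kreiss \cite{Kr}, and its link with limits of stable subspaces is studied in \cite{MZ}. Thanks to the energy estimates we only need an approximate version, which has a short proof.
\end{itemize}

Section \ref{s2} contains the statements. The linear estimate is proved in Section \ref{s3}, and the relaxation limit in Section \ref{s4}. Weak shocks are treated in Section \ref{s5}. The Appendix recalls the results we quote and constructs the symmetrizers.

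\section{Main results}\label{s2}

\subsection{Notations and shock fronts}
Set $\pa_0=\pa_t$, $f_0(u)=u$, $A_0=I$ and $a_0=-1$. Indices run over $1\le i\le d$, $0\le j\le d$ and $0\le\alpha\le d-1$. Eliminating $v$ from \eqref{JX} gives
\begin{equation}\label{wave}
\sum_j\pa_j\big(f_j(u)-\var a_j\pa_ju\big)=0 .
\end{equation}
Write $x=(y,x_d)$ and $X=(t,y)$. A \emph{shock front} is a weak solution $u^0$ of \eqref{CL} on $[-T_0,T_0]\times\R^d$, with values in a compact subset of $\cU$, which is smooth up to a hypersurface $x_d=\varphi(X)$ from both sides. We put
$$s=x_d-\varphi(X),\qquad z=s/\var,$$
and denote by $u^\pm(X,s)$ the restrictions of $u^0$ to $\pm s\ge0$. Brackets denote jumps at $s=0$. We assume that $u^\pm-\bar u^\pm$ and $\varphi-\bar\varphi$ belong to $H^\infty$ for some planar shock $(\bar u^\pm,\bar\varphi)$. This planar shock is regarded as the value at $X=\infty$, so that $X$ ranges over a compact set.

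Let $p_\alpha=\pa_\alpha\varphi$. In the variables $(X,s)$, the derivatives $\pa_j$ become $Y_\alpha=\pa_\alpha-p_\alpha\pa_s$ and $Y_d=\pa_s$. Define
$$F=f_d-\sum_\alpha p_\alpha f_\alpha,\qquad A=F',\qquad b=a_d+\sum_\alpha a_\alpha p_\alpha^2,\qquad c_\alpha=-a_\alpha p_\alpha .$$
Tangential frequencies are written $\zeta=(\lambda,i\eta)$, with $\lambda=\gamma+i\tau$ and $\eta\in\R^{d-1}$. We set
\begin{gather*}
\zeta\cdot\bA=\sum_\alpha\zeta_\alpha A_\alpha,\qquad q(\zeta,\mu)=b\mu^2+2\mu\,c\cdot\zeta+\sum_\alpha a_\alpha\zeta_\alpha^2,\\
H^\pm=-\big(\zeta\cdot\bA(u^\pm)\big)A(u^\pm)^{-1},\qquad Q^\pm=q(\zeta,H^\pm)A(u^\pm)^{-1}.
\end{gather*}
For $\re\lambda>0$, let $\mathbb E^\pm(X,\zeta)$ be the stable subspace of $\pm H^\pm$ at $s=0$. The following conditions are imposed for all $X$, with $u^\pm$ evaluated at $s=0$.
\begin{itemize}
\item[(S1)] \emph{Lax shock.} The matrices $A(u^\pm)$ are invertible. The number of positive eigenvalues of $A(u^-)$ plus the number of negative eigenvalues of $A(u^+)$ is $n+1$.
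\item[(S2)] \emph{Uniform stability.} There is $C$ such that, for $\re\lambda>0$, $|\zeta|=1$, $V^\pm\in\mathbb E^\pm$ and $\psi\in\C$,
$$|V^+|+|V^-|+|\psi|\le C\Big|V^+-V^-+\psi\sum_\alpha\zeta_\alpha[f_\alpha]\Big| .$$
\item[(S3)] \emph{Spectrally stable profiles.} There is a smooth family $U(X,z)$, with values in a compact subset of $\cU$, solving
$$bU'=F(U)-F(u^-),\qquad U(X,\pm\infty)=u^\pm .$$
For some $\theta_0>0$ and all $k\geq1$, $e^{\theta_0|z|}\pa_z^k(U-\bar U)\in L^\infty_z(H^\infty_X)$, where $\bar U=U(\infty,\cdot)$. The kernel in $H^1(\R)$ of
$$\cL(X,\zeta)h=-bh''+(A(U)h)'-2(c\cdot\zeta)h'+\Big(\zeta\cdot\bA(U)-\sum_\alpha a_\alpha\zeta_\alpha^2\Big)h$$
is spanned by $U'$ for $\zeta=0$, and is trivial for $\re\lambda\ge0$, $\zeta\ne0$.
\end{itemize}
Conditions (S1) and (S2) are those of Majda's existence theorem \cite{Ma2}, written for the normal fluxes. The operator $\cL$ is the linearization of \eqref{wave}, with $\var=1$, at the planar wave tangent to the front. Together, (S2) and (S3) play the role of the uniform Evans condition of \cite{ZS,GMWZ}.

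\subsection{Main results}

\begin{Thm}\label{Thm1}
Let $d\ge2$ and assume {\rm(H1)--(H2)}. Let $u^0$ be a shock front satisfying {\rm(S1)--(S3)}, let $0<T<T_0$, and put $m=[d/2]+2$. There exist $\var_0,\theta,C>0$, a phase $\psi_0(X)\in H^\infty$ and smooth functions $(u^a,v^a)$ depending on $\var$, with the following property. If $\var\le\var_0$ and
\begin{equation}\label{data}
\|(u_{\rm in},v_{\rm in})-(u^a,v^a)|_{t=0}\|_{H^m(\R^d)}\le\var^{d+4},
\end{equation}
then \eqref{JX} has a unique solution with data $(u_{\rm in},v_{\rm in})$ such that $(u-u^a,v-v^a)\in\mathcal C([0,T];H^m)$. On $[0,T]\times\R^d$ it satisfies
\begin{align}
&\big|u-u^0-\big(U(X,s/\var+\psi_0(X))-u^\pm(X,0)\big)\big|\le C\var\qquad(\pm s>0),\label{layer}\\
&|u-u^0|+\sum_i|v_i-f_i(u^0)|\le C\big(\var+e^{-\theta|s|/\var}\big).\label{pointwise}
\end{align}
In particular, for every compact $\mathcal O\subset\R^d$ and $1\le p<\infty$,
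$$\sup_{0\le t\le T}\big\|\big(u-u^0,\,v-f(u^0)\big)(t)\big\|_{L^p(\mathcal O)}\le C_{\mathcal O}\,\var^{1/p}.$$
\end{Thm}

\begin{Rmk}\leavevmode
\begin{itemize}
\item There is no smallness condition on the jump, on the curvature of the front, on $u^\pm-\bar u^\pm$ or on $T$.
\item By \eqref{layer}, the rate $\var^{1/p}$ is sharp when the interior of $\mathcal O$ meets the front.
\item As in \cite{GX,GMWZ}, the data are prepared: they contain the shock layer and its correctors. We do not treat initial layers or the formation of the shock. For large shocks, {\rm(S3)} remains a hypothesis on a family of ordinary differential operators.
\end{itemize}
\end{Rmk}

For $\nu=(-p_1,\dots,-p_{d-1},1)$, let $\lambda_1(u,\nu)$ be the smallest eigenvalue of $\sum_i\nu_iA_i(u)$, with eigenvector $r_1$. We consider the condition
\begin{equation}\label{W}
\lambda_1\text{ is simple},\qquad\nabla_u\lambda_1\cdot r_1\ne0,\qquad(\eta\cdot\bA)r_1\notin\R r_1\quad\text{for }\eta\in\R^{d-1}\setminus\{0\},
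\end{equation}
where $\eta\cdot\bA=\sum_{i<d}\eta_iA_i$. Its last part is M\'etivier's convexity condition \cite{Me1} for an extreme mode.

\begin{Thm}\label{Thm2}
Assume {\rm(H1)--(H2)}, and let \eqref{W} hold on a compact set $\mathcal K$ of pairs $(u,\nu)$. There is $\sigma_0>0$, depending only on $\mathcal K$, $f$ and the $a_i$, such that {\rm(S3)} holds for every Lax shock front of the first family with $(u^+,\nu)\in\mathcal K$ and $|[u]|\le\sigma_0$ for all $X$.
\end{Thm}

The last family reduces to the first by the reflection $x_d\to-x_d$.

\begin{Cor}\label{Euler}
Let \eqref{CL} be the compressible Euler system of an ideal polytropic gas in dimension $d\ge2$. Fix a compact set of states with positive density and temperature, constants $a_i$ satisfying {\rm(H2)} near this set, and a bound on $|\nabla_y\varphi|$. There is $\sigma_0>0$ such that the conclusions of Theorem \ref{Thm1} hold for every Lax shock front within these bounds with $|[u]|\le\sigma_0$.
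\end{Cor}

Indeed, (H1) is classical for this system, and its Lax shocks satisfy (S2) \cite{Ma1}, \cite[Chapter 15]{BS}. They belong to the two acoustic families, which are extreme, simple and genuinely nonlinear. The velocity component of $r_1$ is parallel to $\nu$, whereas that of $(\eta\cdot\bA)r_1$ is a multiple of $\nu$ plus a nonzero multiple of $(\eta,0)$. Hence \eqref{W} holds.

\subsection{Spectral analysis of \eqref{JX}}
With $K_\alpha=\zeta_\alpha-p_\alpha\mu$ and $K_d=\mu$, one has
$$q(\zeta,\mu)=\sum_ja_jK_j^2,\qquad\mu A+\zeta\cdot\bA=\sum_jK_jA_j .$$
The norm of $A_i$ for the inner product defined by $S$ is its spectral radius, so (H2) also holds for that norm. For real $K$, the eigenvalues of $\sum_iK_iA_i$ are therefore bounded by $\kappa(\sum_ia_iK_i^2)^{1/2}$. Since $p_0$ lies between two characteristic speeds by (S1), this gives $b>0$. It also gives
\begin{equation}\label{qpos}
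q(k,\xi)>0\quad\text{if }(k,\xi)\in\R^{d+1}\setminus\{0\}\text{ and }\det(k\cdot\bA+\xi A)=0,
\end{equation}
as well as
\begin{equation}\label{diss}
\det\big(\mu A+\zeta\cdot\bA-q(\zeta,\mu)\big)\ne0\quad\text{if }\mu\in i\R,\ \re\lambda\ge0,\ (\zeta,\mu)\ne0 .
\end{equation}
To see \eqref{diss}, note that the eigenvalues of this matrix are $K_0^2+K_0+\varrho^2+i\varrho'$, where $\varrho^2=\sum_ia_i|K_i|^2$ and $|\varrho'|\le\kappa\varrho$. If the imaginary part vanishes, then $|\im K_0|\le\kappa\varrho$. The real part is then at least $\gamma+(1-\kappa^2)\varrho^2$, and it vanishes only if $K=0$.

By \eqref{diss}, $\cL(X,\zeta):H^1\to H^{-1}$ is a Fredholm operator for $\zeta\neq0$. Thus (S3) and compactness yield
\begin{equation}\label{frozen}
\|h\|_{H^1(\R)}\le C_{r,R}\|\cL(X,\zeta)h\|_{H^{-1}(\R)}\qquad(\re\lambda\ge0,\ r\le|\zeta|\le R).
\end{equation}
Next, let $\cT=b\pa_z-A(U)$. On spaces with weight $e^{\pm\theta|z|}$, $\theta$ small, $\cT$ is Fredholm of index $(n+1)-n=1$ by (S1), and its kernel is spanned by $U'$. So $\cT$ is onto, with a right inverse that is smooth in $X$. Moreover,
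\begin{equation}\label{inner}
\|e^{-\theta|z|}h\|_{L^2(\R)}\lesssim\|e^{-\theta|z|}\cT h\|_{L^2(\R)}+|Ph|,\qquad Ph:=\frac{\int h\cdot U'\,dz}{\int|U'|^2\,dz}.
\end{equation}
Estimate \eqref{frozen} will handle the frequencies of size $1/\var$. Higher frequencies are damped, and lower ones are governed by (S2) and \eqref{inner}.

\section{Uniform a-priori estimates}\label{s3}

In this section $u^a$ is a smooth function with values in a compact subset of $\cU$ such that
\begin{equation}\label{struct}
u^a=u^\pm(X,s)+U(X,s/\var)-u^\pm(X,0)+\var\varrho^\pm\qquad(\pm s\ge0).
\end{equation}
Here $U$ is as in (S3), and $\varrho^\pm$ is bounded with all its derivatives in $\pa_X$ and $\var\pa_s$. We extend $p,u^\pm,U,u^a$ to $t\in\R$ by composing them with a smooth function of $t$ which is the identity on $[0,T]$ and is constant for large $|t|$. The fact that $p$ is a gradient will not be used. Let
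$$Lw=\sum_jY_j\big(A_j(u^a)w-\var a_jY_jw\big),$$
and write $\|\cdot\|$ for the norm of $L^2(dX\,ds)$.

\begin{Prop}\label{Prop}
There are $\gamma_0,\var_0,C>0$ such that, for $\gamma\ge\gamma_0$, $\var\le\var_0$ and $w\in\mathcal C_c^\infty(\R^{d+1})$,
\begin{equation}\label{main}
\|e^{-\gamma t}w\|+\var\|e^{-\gamma t}\nabla_{X,s}w\|\le C\var^{-1/2}\|e^{-\gamma t}Lw\| .
\end{equation}
\end{Prop}

We replace $w$ by $e^{-\gamma t}w$, so that $\pa_\alpha$ becomes $D_\alpha$, with $D_0=\pa_t+\gamma$ and $D_\alpha=\pa_\alpha$ otherwise. Put $D=(D_X,\pa_s)$ and let $\Lambda$ be the Fourier multiplier $|\zeta|$. The equation reads
\begin{equation}\label{L}
Lw=\pa_s\big(A(u^a)w-\var b\pa_sw\big)+\sum_\alpha\Big(D_\alpha(A_\alpha(u^a)w)-2\var c_\alpha D_\alpha\pa_sw-\var a_\alpha D_\alpha^2w-\var(\pa_\alpha c_\alpha)\pa_sw\Big)=g .
\end{equation}
Let $|\cdot|_0$ be the norm of $L^2(dX)$. For a small fixed $\theta$, set $\omega=e^{-2\theta\langle z\rangle}$ and $\|h\|_\omega^2=\iint\omega|h|^2\,dX\,dz$. Fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We decompose
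$$w=h+\psi U',\qquad\psi=\chi(\var\Lambda)Pw,$$
and we shall bound
$$\cZ=\|h\|_\omega+\|\var Dh\|_\omega+|\var\Lambda\psi|_0+\sqrt\gamma\,\|h\|+\sqrt\var\,\|Dh\|+\|g\| .$$
Note that $\var|\psi|_0\le\cZ/\gamma$. The exponent $\theta_0$ may be decreased finitely many times below, and $2\theta\le\theta_0$.

\subsection{Energy estimates}

\begin{Lemma}\label{energy}
Let $L$ be defined as above with any smooth $u$, valued in a compact subset of $\cU$, in place of $u^a$. Let $\omega(s)>0$ be any weight, and let $\widetilde S$ be $I$ or $S(u)$. There is a quadratic density $e\sim\omega(|h|^2+\var^2|Yh|^2)$ such that
\begin{multline*}
\pa_te+\dv_{y,s}(\cdots)+c\var\omega|Yh|^2\le\mathcal E+C\var^2\omega|\nabla p||Yh|^2\\
+C\big(\omega|Lh|+\omega|Yu||h|+\var|\omega'||Yh|\big)\big(|h|+\var|Yh|\big),
\end{multline*}
where
$$\mathcal E=\begin{cases}C\omega|h||Yh|+C|\omega'||h|^2&\text{if }\widetilde S=I,\\[1mm]
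\frac12\omega'\ip{SAh}{h}+C\var^2\omega|Yu||Yh|^2&\text{if }\widetilde S=S(u).\end{cases}$$
\end{Lemma}

\begin{proof}
Multiply $Lh$ by $\omega\widetilde S(h+2\var Y_0h)$ and take the real part. With norms and products defined by $\widetilde S$, the time component of the resulting current is
$$e=\omega\Big(\tfrac12|h|^2+\var\re\ip{h}{Y_0h}+\var^2|Y_0h|^2+\var^2\sum_ia_i|Y_ih|^2\Big).$$
The dissipation is
$$\var\omega\Big(|Y_0h|^2+\sum_ia_i|Y_ih|^2+2\re\sum_i\ip{A_iY_ih}{Y_0h}\Big),$$
which is at least $c\var\omega|Yh|^2$ by (H2). If $\widetilde S=I$, we bound $\sum_i\ip{A_iY_ih}{h}$ directly. If $\widetilde S=S(u)$, we integrate it by parts and use $\sum_j(Y_j\omega)A_j=\omega'A$. The remaining terms come from derivatives of $\omega$, $\widetilde S$ and $A_i(u)$, and from $[Y_0,Y_i]=O(|\nabla p|)\pa_s$.
\end{proof}

For $\pm z\ge0$, define the exponentially decaying functions
$$B_\alpha^\pm=f_\alpha(U)-f_\alpha(u^\pm(X,0))-2c_\alpha U' .$$
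We have $bU''=A(U)U'$. By \eqref{struct}, $A(u^a)-A(U)=O(\var\langle z\rangle)$, and the $s$-derivative of this difference is $O(\langle z\rangle)$. Therefore
\begin{equation}\label{Lpsi}
L(\psi U')=\sum_\alpha\Big((\pa_zB^\pm_\alpha)D_\alpha\psi-\var a_\alpha D_\alpha^2(\psi U')\Big)+O(e^{-\theta_0|z|})\big(|\psi|+\var|D_X\psi|\big).
\end{equation}
Since $\var\Lambda\le2$ on the spectrum of $\psi$, it follows that $|\var L(\psi U')(\cdot,z)|_0\lesssim e^{-\theta_0|z|}|\var\Lambda\psi|_0$.

Apply Lemma \ref{energy} to $e^{\gamma t}h$, where $Lh=g-L(\psi U')$, and integrate against $e^{-2\gamma t}$. First take $\widetilde S=I$ and $\omega=e^{-2\theta\langle z\rangle}$. As $|\pa_s\omega|\le2\theta\omega/\var$, we get for small $\theta$ and $\var$
$$\|\var Dh\|_\omega\lesssim\|h\|_\omega+|\var\Lambda\psi|_0+\sqrt\var\|g\| .$$
Next take $\widetilde S=S(u^a)$ and the weight $1$. As $|Yu^a|\lesssim1+\var^{-1}e^{-\theta_0|z|}$, we get for large $\gamma$
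$$\gamma\|h\|^2+\var\|Dh\|^2\lesssim\|h\|_\omega^2+\|\var Dh\|_\omega^2+|\var\Lambda\psi|_0^2+\|g\|^2 .$$
Together these give
\begin{equation}\label{Z}
\cZ\lesssim\|h\|_\omega+|\var\Lambda\psi|_0+\|g\| .
\end{equation}
It remains to show that the first two terms on the right are small compared with $\cZ$.

\subsection{Low-frequency analysis}
Fix $\delta\in(0,1)$, and let $\Sigma^\pm$ and $\rho_0$ be given by Lemma \ref{sym}. For $r\le\min(1/2,\rho_0/4)$, put $\Theta=\chi(\var\Lambda/r)$ and $\varsigma=r+\gamma^{-1/2}$. We claim that
\begin{equation}\label{low}
\|\Theta h\|_\omega+|\var\Lambda\Theta\psi|_0\lesssim\big(\sqrt\delta+C_\delta\sqrt\varsigma\big)\cZ,
\end{equation}
with an implicit constant independent of $\delta$ and $r$. We may assume $\var\gamma\le2r$, since otherwise $\Theta=0$. In particular $\var\le1/\gamma$.

\subsubsection{The effective flux}
We work in a fixed strip $0\le\pm s\le s_1$ where $A(u^\pm(X,s))$ is invertible. In this step $A,A_\alpha,H,Q$ are evaluated at $u^\pm(X,s)$, and the sign is omitted. Let $\bH=\Op(H)$, $\bQ=\Op(Q)$ and $\bK=b\bH+2c\cdot D_X$. These are tangential differential operators of orders $1$, $2$ and $1$. Define
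$$\sv=A(u^a)h-\var b\pa_sh,\qquad V_0=\sv+\var\sum_\alpha B_\alpha D_\alpha\psi,\qquad V=V_0-\var\bK h,\qquad W=\Theta V .$$
Then $\|V\|\lesssim\gamma^{-1/2}\cZ$. Since $\var\Lambda\le2r$ on the support of $\Theta$, we also have
$$\|W\|_\cX:=\sqrt\gamma\,\|W\|+\sqrt\var\,\|\Lambda W\|+\|W\|_\omega\lesssim\cZ .$$
The norm dual to $\|\cdot\|_\cX$, for the pairing of $L^2(dX\,ds)$, is bounded by each of
\begin{equation}\label{dual}
\gamma^{-1/2}\|E\|,\qquad\var^{-1/2}\|\Lambda^{-1}E\|,\qquad\var\Big(\iint\omega^{-1}|E|^2\,dX\,dz\Big)^{1/2}.
\end{equation}
We write $E\equiv0$ if $\|\Theta E\|_{\cX'}\lesssim\varsigma\cZ$. Let $\bB_l$ stand for any tangential differential operator of order at most $l$ with smooth bounded coefficients. Let $k$ stand for any function of the form
$$k=O(e^{-\theta_0|z|})\big(|h|+\var|\psi|+\var|D_X\psi|\big)+O(\var)|h| .$$
The operators $\var\Theta\bB_1$, $\var^2\Theta\bB_2$ and $\var\Lambda^{-1}\Theta\bB_2$ have norms $O(r)$ on $L^2(dX)$. Hence \eqref{dual} shows that $E\equiv0$ in each of the following cases:
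\begin{itemize}
\item $\|\Theta E\|\lesssim\cZ$, which covers $g$, $O(|h|+\var|Dh|)$ and $\var\bB_1V$;
\item $E=O(e^{-\theta_0|z|})(|\psi|+\var|D_X\psi|)$;
\item $E=\bB_1k$ or $E=\var\bB_2k$;
\item $E=\var\bB_2E'$ with $E'=O(\var|Dh|)$.
\end{itemize}
By \eqref{struct}, $(A_\alpha(u^a)-A_\alpha)h$ is of type $k$, and $Ah=V_0+\var b\pa_sh+k$. Also $\var D_\alpha(\psi U')$ is of type $k$. So \eqref{L} and \eqref{Lpsi} give
$$\pa_sV_0\equiv\sum_\alpha\big(-A_\alpha D_\alpha h+2\var c_\alpha D_\alpha\pa_sh+\var a_\alpha D_\alpha^2h\big)\equiv\bH V_0+\var\bK\pa_sh+\var\sum_\alpha a_\alpha D_\alpha^2h .$$
Passing to $V$ removes the middle term. Since $h=A^{-1}V+O(\var|Dh|)+k$, we find
$$\pa_sV\equiv\bH V+\var\Big(\bH\bK+\sum_\alpha a_\alpha D_\alpha^2\Big)h\equiv(\bH+\var\bQ)V .$$
The commutators $[\Theta,\bH]$ and $\var[\Theta,\bQ]$ are uniformly bounded on $L^2$ by Lemma \ref{calc}. Thus
\begin{equation}\label{slow}
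\pa_sW=(\bH+\var\bQ)W+E,\qquad\|E\|_{\cX'}\lesssim\varsigma\cZ .
\end{equation}
At $s=0$, $\sv$ is continuous and $B^+_\alpha-B^-_\alpha=-[f_\alpha]$. Moreover $|h(\cdot,0)|_0\lesssim\|h\|_\omega+\|\pa_zh\|_\omega\lesssim\cZ$, so that $|\var\Theta\bK h(\cdot,0)|_0\lesssim r\cZ$. We obtain the linearized Rankine--Hugoniot condition
\begin{equation}\label{RH}
\Big|W^+(\cdot,0)-W^-(\cdot,0)+\var\sum_\alpha[f_\alpha]D_\alpha\Theta\psi\Big|_0\lesssim\varsigma\cZ .
\end{equation}

\subsubsection{Estimate of the traces}
Put $\check\zeta=\zeta/\Lambda$ and $\rho=\var\Lambda\chi(2\var\Lambda/\rho_0)$. These are symbols of order $0$, and $\rho=\var\Lambda$ on the spectrum of $W$. With $M=H(\check\zeta)+\rho Q(\check\zeta)$, we thus have $(\bH+\var\bQ)W=\Op(\Lambda M)W$.

Evaluate $\Sigma^\pm$ at $\big(u^+(X,|s|),u^-(X,-|s|),p(X),\check\zeta,\rho\big)$. This is possible for $|s|\le s_\delta$, with $s_\delta$ small. Let $\mathbf\Sigma^\pm=\re\Op(\Sigma^\pm)$. By \eqref{sym1} and the sharp G\aa rding inequality, for each such $s$,
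$$\pm\re\ip{\mathbf\Sigma^\pm\Op(\Lambda M^\pm)W^\pm}{W^\pm}\ge-\delta\big(\gamma|W^\pm|_0^2+\var|\Lambda W^\pm|_0^2\big)-C_\delta|W^\pm|_0^2 .$$
Now integrate the $s$-derivative of $\chi(2|s|/s_\delta)\ip{\mathbf\Sigma^\pm W^\pm}{W^\pm}$ over $\pm s>0$, and use \eqref{slow}. Since $\mathbf\Sigma^\pm$ is bounded on $\cX$, we get
$$\ip{\mathbf\Sigma^\pm W^\pm}{W^\pm}\big|_{s=0}\le2\delta\|W\|_\cX^2+C_\delta\big(\|W\|^2+\|E\|_{\cX'}\|W\|_\cX\big)\lesssim(\delta+C_\delta\varsigma)\cZ^2 .$$
Apply G\aa rding's inequality for the form \eqref{sym2} to $(W^+,W^-,\var\Lambda\Theta\psi)$ at $s=0$. Its error term is $C_\delta\gamma^{-1}$ times the squared norm, and is absorbed for large $\gamma$. With \eqref{RH}, this gives
\begin{equation}\label{trace}
|W^\pm(\cdot,0)|_0^2+|\var\Lambda\Theta\psi|_0^2\lesssim(\delta+C_\delta\varsigma)\cZ^2 .
\end{equation}

\subsubsection{Estimate inside the layer}
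By the definition of $W$, and by \eqref{L} and \eqref{Lpsi},
$$|\Theta\sv(\cdot,0)|_0\lesssim|W^+(\cdot,0)|_0+|\var\Lambda\Theta\psi|_0+\varsigma\cZ,\qquad\|\pa_z\Theta\sv\|_\omega\lesssim|\var\Lambda\Theta\psi|_0+\varsigma\cZ .$$
The Poincar\'e inequality for the exponential weight $\omega$ bounds $\|\Theta\sv\|_\omega$ by the sum of these two quantities. Next,
$$\cT h=-\sv+O(\var\langle z\rangle)h,\qquad\|\var\langle z\rangle h\|_\omega\lesssim\sqrt\var\|h\|,\qquad\Theta Ph=\Theta\big(1-\chi(\var\Lambda)\big)Pw=0 .$$
Commuting $\Theta$ with $\cT$ and $P$ costs $O(\cZ/\gamma)$. So \eqref{inner} yields $\|\Theta h\|_\omega\lesssim\|\Theta\sv\|_\omega+\varsigma\cZ$, and \eqref{low} follows from \eqref{trace}.

\subsection{Medium- and high-frequency analysis}
Let $R\ge2$. Then $(1-\chi(\var\Lambda/R))\psi=0$, and
\begin{equation}\label{high}
\|(1-\chi(\var\Lambda/R))h\|_\omega\le R^{-1}\|\var\Lambda h\|_\omega\le\cZ/R .
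\end{equation}
For the remaining frequencies, set $\Theta_1=\chi(\var\Lambda/R)-\chi(\var\Lambda/r)$. We may assume $\var\gamma\le2R$. Until \eqref{medium}, constants depend on $r$ and $R$.

Let $\beta=\chi(|s|/\sqrt\var)$ and $\mathbf L=\cL(X,\var D_X)$. The coefficients of $\var L-\mathbf L$, in divergence form with respect to $z$, are $O(\var+|s|)$. Moreover $\pa_z\beta=O(\sqrt\var)$ is supported in $|s|\ge\sqrt\var$. Therefore
$$\|\mathbf L(\beta w)\|_{L^2_X(H^{-1}_z)}\lesssim\big\|\var|g|+\min(\var\langle z\rangle,\sqrt\var)(|w|+\var|Dw|)\big\|_{L^2(dX\,dz)} .$$
Inserting $w=h+\psi U'$, we bound the right-hand side by
$$\sqrt\var\|g\|+\|h\|+\var\|Dh\|+\var|\psi|_0\lesssim\gamma^{-1/2}\cZ .$$
In the same way, $\var\|\beta w\|_{L^2_X(H^1_z)}\lesssim\gamma^{-1/2}\cZ$.

By \eqref{frozen}, $\Theta_1(\cL^*\cL)^{-1}\cL^*$ is a smooth symbol, compactly supported in $\var\zeta$, with values in the bounded operators from $H^{-1}_z$ to $H^1_z$. By Lemma \ref{calc}(iii), its quantization composed with $\mathbf L$ is $\Theta_1+O(\var)$. Hence $\|\Theta_1(\beta w)\|_\omega\lesssim\gamma^{-1/2}\cZ$. The same bound holds for $\|\Theta_1w\|_\omega$, since $\omega$ is exponentially small where $\beta\ne1$.

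The commutators of $\Theta_1$ with $P$ and $U'$ are $O(\var)$, and $\var\|w\|_\omega+\var|\psi|_0\lesssim\cZ/\gamma$. Using $\psi=\chi(\var\Lambda)Pw$ and $h=w-\psi U'$, we conclude that
\begin{equation}\label{medium}
\|\Theta_1h\|_\omega+|\var\Lambda\Theta_1\psi|_0\le C_{r,R}\,\gamma^{-1/2}\cZ .
\end{equation}

\begin{proof}[Proof of Proposition \ref{Prop}]
Adding \eqref{low}, \eqref{high} and \eqref{medium} gives
$$\|h\|_\omega+|\var\Lambda\psi|_0\lesssim\Big(\sqrt\delta+R^{-1}+C_\delta(r+\gamma^{-1/2})^{1/2}+C_{r,R}\gamma^{-1/2}\Big)\cZ .$$
Choose $\delta$ and $R^{-1}$ small, then $r$ small, then $\gamma_0$ large. Then \eqref{Z} gives $\cZ\lesssim\|g\|$. Finally,
$$\|w\|+\var\|Dw\|\lesssim\|h\|+\var\|Dh\|+\sqrt\var|\psi|_0\lesssim\var^{-1/2}\cZ .\qedhere$$
\end{proof}

\begin{Cor}\label{causal}
Let $T'\le T$, and let $w\in H^1((0,T')\times\R^d)$ vanish near $t=0$, with $Lw\in L^2$. Then $\|w\|_{L^2}\le C\var^{-1/2}\|Lw\|_{L^2}$ on $(0,T')\times\R^d$, with $C$ independent of $\var$ and $T'$.
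\end{Cor}

\begin{proof}
Extend $g=Lw$ by zero. Extend $w$ as the solution of the linear wave equation $Lw=g$ that vanishes for $t\le0$. For fixed $\var$, Lemma \ref{energy} shows that $e^{-\gamma t}w\in H^1$ when $\gamma$ is large.

By Friedrichs' lemma, \eqref{main} holds for all functions for which both sides are finite. Suppose $e^{-\gamma t}w\in H^1$ for some $\gamma\ge\gamma_0$, and apply \eqref{main} to $e^{\gamma'N\tanh(t/N)}w$. The commutator with $L$ is $O(\gamma')(|w|+\var|\nabla w|)$ times this weight. It is absorbed if $0<\gamma'\le c\sqrt\var$, with $c$ independent of $\gamma$ and $N\geq1$. Letting $N\to\infty$ gives $e^{-(\gamma-\gamma')t}w\in H^1$. After finitely many steps we reach $\gamma_0$, where \eqref{main} gives the result.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{s4}

\subsection{Approximate solutions}
We use matched expansions in the manner of \cite{GX,GW}. Fix $T<T_1<T_0$ and a large integer $N$. We look for
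$$u^{\rm out}=\sum_{k=0}^N\var^ku_k^\pm(X,s),\qquad u^{\rm in}=\sum_{k=0}^N\var^kU_k(X,z),$$
with $u_0^\pm=u^\pm$, and with $U_k-P_k^\pm$ exponentially decaying as $z\to\pm\infty$, where
$$P_k^\pm=\sum_{l\le k}\frac{z^l}{l!}\pa_s^lu_{k-l}^\pm(X,0).$$
For $k\ge1$, all terms are to be $H^\infty$ in the slow variables. The outer equation of order $k\geq1$ is the interior equation in \eqref{Majda} for $u_k^\pm$, with a source that depends on $u_0^\pm,\dots,u_{k-1}^\pm$.

In the variables $(X,z)$, equation \eqref{wave} reads $\pa_z\cV+\var\cG=0$, where
$$\cV=F(u)-b\pa_zu-\var\sum_\alpha c_\alpha\pa_\alpha u,\qquad\cG=\sum_\alpha\pa_\alpha\big(f_\alpha(u)-c_\alpha\pa_zu-\var a_\alpha\pa_\alpha u\big).$$
Let $\cV_k,\cG_k$ be the coefficients of $\var^k$ for $u=u^{\rm in}$. Let $\cV_k^\pm,\cG_k^\pm$ be the same expressions with each $U_l$ replaced by $P_l^\pm$. The order $0$ is solved by $U_0=U(X,z+\psi_0(X))$, for any $\psi_0$. The order $k\ge1$ is
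\begin{equation}\label{orderk}
\pa_z\cV_k+\cG_{k-1}=0,\qquad\cV_k=-\cT U_k+(\text{terms in }U_0,\dots,U_{k-1}),
\end{equation}
with $\cT$ defined by $U_0$. It leaves us free to add $\psi_k(X)U_0'$ to $U_k$.

Suppose that the terms of index less than $k$ are known, except for $\psi_{k-1}$. The outer equations of order less than $k$ imply $\pa_z\cV_k^\pm+\cG^\pm_{k-1}=0$. Hence the first equation of \eqref{orderk} has a solution $\cV_k$, with $\cV_k-\cV_k^\pm$ decaying at $\pm\infty$, if and only if
\begin{equation}\label{jump}
\cV_k^+(0)-\cV_k^-(0)+\sum_\pm\int_{\R_\pm}(\cG_{k-1}-\cG_{k-1}^\pm)\,dz=0 .
\end{equation}
Here $\cV_k^\pm(0)$ is $A(u^\pm)u_k^\pm(X,0)$ plus known terms. The phase $\psi_{k-1}$ adds exactly $\sum_\alpha\pa_\alpha(\psi_{k-1}[f_\alpha])$ to the integrals. For $k\ge2$ this is because $\int(A_\alpha(U_0)U_0'-c_\alpha U_0'')\,dz=[f_\alpha]$. For $k=1$ it is because $\int\big(f_\alpha(U(z+\psi_0))-f_\alpha(U(z))\big)dz=\psi_0[f_\alpha]$.

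So the outer equation and \eqref{jump} form problem \eqref{Majda} for $(u_k^\pm,\psi_{k-1})$. We solve it by Lemma \ref{Maj}, after cutting off the sources in the past. Each step shortens the time interval slightly, and we arrange that all equations hold on $[-T_1,T_1]$. Finally, write $U_k$ as a smooth gluing of $P_k^\pm$ plus an unknown. The second equation of \eqref{orderk} then prescribes the image of this unknown under $\cT$ as an exponentially decaying function. It is solvable because $\cT$ is onto. This completes the induction.

With $\beta=\chi(|s|/\sqrt\var)$, put $u^a=\beta u^{\rm in}+(1-\beta)u^{\rm out}$. This function is smooth and satisfies \eqref{struct} with the profile $U_0$, for which (S3) still holds. For $|s|\le2\sqrt\var$, the residual of $u^{\rm in}$ in \eqref{wave} is $O(\var^{-1}(\var\langle z\rangle)^{N+1})$. Where $\beta$ is not constant, $u^{\rm in}-u^{\rm out}=O(\var^{(N+1)/2})$. The residual of $u^{\rm out}$ is $O(\var^{N+1})$. These bounds persist under $\pa_X$ and $\var\pa_s$.

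Return to the variables $(t,x)$, and set $\|w\|_{k,\var}=\sum_{|l|\le k}\|(\var\pa_x)^lw\|_{L^2(\R^d)}$. For large $N$, the residual $\mathcal R$ of $u^a$ satisfies
\begin{equation}\label{res}
\sup_{|t|\le T_1}\|\mathcal R(t)\|_{m,\var}\lesssim\var^{d+4}.
\end{equation}
Define $v^a$ by the second equation of \eqref{JX}, with $u=u^a$ and data $v^a=(0,\dots,0,(\pa_t\bar\varphi)u^a)$ at $t=-T_1$. Then $\mathcal R_1=\pa_tu^a+\sum_i\pa_iv_i^a$ solves $\var\pa_t\mathcal R_1+\mathcal R_1=\mathcal R$. At $t=-T_1$ its Sobolev norms are polynomially bounded in $1/\var$. So $\mathcal R_1$ also satisfies the bound \eqref{res} for $0\le t\le T$.

\subsection{Existence and convergence rate}
The difference $(w,v-v^a)$, with $w=u-u^a$, solves a semilinear symmetrizable hyperbolic system. It has a unique local solution in $H^m$, which continues as long as $u$ stays in a compact subset of $\cU$. Moreover,
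$$Lw=g:=-\mathcal R-\sum_i\pa_i\big(f_i(u^a+w)-f_i(u^a)-A_i(u^a)w\big).$$
Let $\mathsf E(t)=\|w\|_{m,\var}^2+\|\var\pa_tw\|_{m-1,\var}^2$. By \eqref{data}, $\mathsf E(0)\lesssim\var^{2d+8}$. The Sobolev and Moser inequalities, rescaled by $\var$, give
\begin{equation}\label{Moser}
\|(w,\var\nabla_xw)\|_{L^\infty}\lesssim\var^{-d/2}\mathsf E^{1/2},\qquad\|g\|_{m-1,\var}\lesssim\var^{d+4}+\var^{-1-d/2}\mathsf E,
\end{equation}
the second as long as $\|w\|_{L^\infty}$ is small.

Apply Lemma \ref{energy} with $p=0$, $\omega=1$ and $\widetilde S=I$ to $(\var\pa_x)^lw$, for $|l|\le m-1$. Commutators with $L$ are $O(\var^{-1}\|w\|_{|l|,\var})$ in $L^2$. Thus the corresponding energy $\mathsf E_l$ obeys
$$\frac{d}{dt}\mathsf E_l+c\var\|\nabla_{t,x}(\var\pa_x)^lw\|_{L^2}^2\lesssim\var^{-1}\|w\|_{|l|,\var}^2+\var\|g\|_{m-1,\var}^2 .$$
Summing with weights that decrease rapidly in $|l|$, we get
\begin{equation}\label{damp}
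\mathsf E(t)\lesssim\mathsf E(0)+\int_0^t\big(\var^{-1}\|w\|_{L^2}^2+\var\|g\|_{m-1,\var}^2\big)\,dt' .
\end{equation}
For $t\le\var$, Gr\"onwall's lemma removes the term in $w$. We use this to bound the commutator when we apply Corollary \ref{causal} to $(1-\chi(2t/\var))w$. The result is
$$\int_0^t\|w\|_{L^2}^2\,dt'\lesssim\var^{-2}\mathsf E(0)+\var^{-1}\int_0^t\|g\|_{m-1,\var}^2\,dt' .$$
Inserting this and \eqref{Moser} into \eqref{damp} yields, for $t\le T$,
$$\sup_{[0,t]}\mathsf E\lesssim\var^{2d+5}+\var^{-d-4}\Big(\sup_{[0,t]}\mathsf E\Big)^2 .$$
By continuity, for small $\var$ the solution exists on $[0,T]$, with $\mathsf E\lesssim\var^{2d+5}$. In particular $\|(w,\var\nabla_xw)\|_{L^\infty}\lesssim\var$. Together with \eqref{struct}, this proves \eqref{layer} and the bound on $u$ in \eqref{pointwise}.

Duhamel's formula for the second equation of \eqref{JX} gives $|v-v^a|\lesssim\var$. Up to an exponentially small term, it also expresses $v_i^a(t,x)$ as an average of $f_i(u^a)-\var a_i\pa_iu^a$ at the points $(t',x)$, with weight $\var^{-1}e^{-(t-t')/\var}$. At such a point, the averaged quantity differs from $f_i(u^0(t,x))$ by
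$$O\Big(\var+(t-t')+e^{-\theta_0|s(t',x)|/\var}+\mathbf 1_{\{C(t-t')\ge|s(t,x)|\}}\Big).$$
Since $|s(t',x)-s(t,x)|\le C(t-t')$, the bound on $v$ in \eqref{pointwise} follows. \qed

\section{The case of weak shocks}\label{s5}

We prove Theorem \ref{Thm2}. The weighted estimate below is of Goodman's type \cite{Go}. The reduction to a limiting problem follows the spirit of \cite{PZ,FS}.

Let $-\sigma$ be the negative eigenvalue of $A(u^+)$, so that $\sigma\sim|[u]|$, and put $Z=\sigma z$. The profile equation is the one for the identity viscosity matrix. We use the following classical facts \cite{MP,Go,PZ}. For small $\sigma$ there is a unique small profile, up to translation. The smallest eigenvalue of $A(U)$ has a negative derivative along it, and we normalize $U$ so that this eigenvalue vanishes at $z=0$. Divided by $\sigma$, it converges uniformly as $\sigma\to0$ to
$$\Phi(Z)=-\tanh(Z/2b).$$
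Finally, for some $\theta_1>0$,
$$|U-u^\pm|+\sigma^{-1}|\pa_zU|\lesssim\sigma e^{-\theta_1|Z|}\qquad(\pm z\ge0).$$
The profile is a branch of the one-dimensional stable manifold of $u^+$. So it depends smoothly on the shock, and the kernel of $\cL(X,0)$ is spanned by $U'$. It remains to exclude eigenfunctions with $\zeta\ne0$.

Suppose that, along a sequence of shocks with $\sigma\to0$, we have $\cL h=0$ with $h\neq0$, $\re\lambda\ge0$ and $\zeta\ne0$. We extract subsequences freely. A superscript $+$ denotes evaluation at $u^+$. Choose coordinates $h=(h_1,h_\perp)$ in which $S^+=I$ and $A^+={\rm diag}(-\sigma,A_\perp)$, with $A_\perp\ge c>0$. Then $A(U)=A^++O(\sigma)$ and $\sigma^{-1}A(U)_{11}\to\Phi$. By \eqref{W}, $|(\eta\cdot\bA^+)_{\perp1}|\ge c|\eta|$. From now on, primes denote $\pa_Z$.

\subsection{A weighted estimate}
Let $\Omega=1+e^{-\theta_2Z}$, with $\theta_2<\theta_1$ small and fixed. Apply Lemma \ref{energy} to $e^{\zeta\cdot X}h(z)$, with $\var=1$, $\widetilde S=S(U)$ and $\omega=\Omega(\sigma z)$. We have
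$$\ip{SAh}{h}\ge c|h_\perp|^2+\sigma(\Phi-o(1))|h_1|^2,\qquad|\Omega'|\le\theta_2\Omega .$$
The terms quadratic in $Yh$ are absorbed by the dissipation. After division by $\sigma^2$, the other errors are at most
$$C\big(\theta_2|\Omega'|+\Omega e^{-\theta_1|Z|}\big)|h|^2 .$$
Their $h_\perp$ part is absorbed by $\sigma^{-1}|\Omega'||h_\perp|^2$. Their $h_1$ part is absorbed by $|\Omega'|\Phi|h_1|^2$ for $Z\le-Z_0$, with $Z_0$ large and fixed. The growing weight is justified by first using $\Omega/(1+\Omega/N)$ and letting $N\to\infty$. We obtain
\begin{equation}\label{Good}
\int\Big(\Omega\big(|h'|^2+\sigma^{-2}|\zeta|^2|h|^2\big)+e^{-\theta_2Z}\big(\sigma^{-1}|h_\perp|^2+|h_1|^2\big)\Big)dZ\lesssim\int_{-Z_0}^\infty e^{-\theta_2Z}|h_1|^2\,dZ .
\end{equation}
Normalize the last integral to be $1$. Then $|\zeta|\lesssim\sigma$ and $|h_1|\lesssim1+|Z|^{1/2}$. Moreover, $h_1$ converges locally uniformly to some $h_*\ne0$, and $k=\sigma^{-1/2}h_\perp$ converges weakly in $L^2_{\rm loc}$ to some $k_*$.

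\subsection{The limiting problem}
Divide the $\perp$ component of $\cL h=0$ by $\sigma^{3/2}$. In the sense of distributions,
$$A_\perp k'+i\sigma^{-3/2}\big(\eta\cdot\bA(U)\big)_{\perp1}h_1+\sigma^{-1}\big(\zeta\cdot\bA(U)\big)_{\perp\perp}k=o(1).$$
Testing against a function that is not orthogonal to $h_*$ gives $|\eta|\lesssim\sigma^{3/2}$.

Put $\tilde\lambda=\lambda+i(\eta\cdot\bA^+)_{11}$, and divide the first component by $\sigma^2$:
$$\sigma^{-2}\tilde\lambda h_1+(\Phi h_1)'-bh_1''+i\sigma^{-3/2}(\eta\cdot\bA^+)_{1\perp}k=o(1)+O(|\zeta|/\sigma).$$
In the same way $|\tilde\lambda|\lesssim\sigma^2$, and so $|\zeta|\lesssim\sigma^{3/2}$. Let $\lambda_*$ and $\eta_*\in\R^{n-1}$ be the limits of $\sigma^{-2}\tilde\lambda$ and $\sigma^{-3/2}(\eta\cdot\bA^+)_{\perp1}$. With $G=i\eta_*\cdot k_*$ and $\mu_*=\eta_*\cdot A_\perp^{-1}\eta_*\ge0$, we get
\begin{equation}\label{KZ}
\lambda_*h_*+(\Phi h_*)'-bh_*''+G=0,\qquad G'=\mu_*h_*,\qquad\re\lambda_*\ge0 .
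\end{equation}
Note that $G=0$ if $\mu_*=0$.

Suppose that $(\lambda_*,\mu_*)\ne0$. If $\mu_*>0$, the characteristic equations at $\pm\infty$ are $\lambda_*\mp\mu-b\mu^2+\mu_*/\mu=0$, and they have no imaginary root. The same is true, without the last term, if $\mu_*=0$. Hence the polynomially bounded solution $(h_*,G)$ decays exponentially, and \eqref{KZ} gives $\int h_*=0$. Let $W=\int_{-\infty}^Zh_*$ and $W_1=\int_{-\infty}^ZW$. Then
$$\lambda_*W+\Phi W'-bW''+\mu_*W_1=0,$$
and in particular $\mu_*W_1$ decays at both ends. Multiplying by $\overline W=\overline{W_1'}$ and taking the real part gives
$$\int\Big(\big(\re\lambda_*-\tfrac12\Phi'\big)|W|^2+b|W'|^2\Big)dZ=0 .$$
As $\Phi'<0$, this contradicts $h_*\ne0$.

Therefore $\tilde\lambda=o(\sigma^2)$ and $\eta=o(\sigma^{3/2})$. Now $\Phi h_*-bh_*'$ is constant, and this constant is zero because $h_*,h_*'\in L^2(\R_-)$. So $h_*$ is a nonzero multiple of $\Phi'$.

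\subsection{Exclusion of the translation mode}
Consider the symmetric matrix
$$L^+(\mu)=\mu A^++\zeta\cdot\bA^+-q(\zeta,\mu).$$
By \eqref{diss}, its determinant has no imaginary root. Deforming $\zeta$ to $(\lambda,0)$ with $\lambda\to+\infty$ shows that $n$ roots have positive real part. At $\sigma=0$ and $\zeta=0$, there are $n-1$ positive roots and all other roots vanish. So there is a root $\mu\to0$ with $\re\mu>0$. Let $e$ be a unit null vector of $L^+(\mu)$.

Write $(\zeta,\mu)=\omega_1+i\omega_2$ with $\omega_1,\omega_2$ real, and let $K$ be the covector associated with $\omega_2$ in Section \ref{s2}. The imaginary part of $\ip{L^+e}{e}=0$ gives $|K_0|\le\kappa(\sum_ia_iK_i^2)^{1/2}+o(|K|)$, so that $q(\omega_2)\ge0$. The real part then gives
$$\gamma+\re\mu\,\ip{A^+e}{e}=q(\omega_1)-q(\omega_2)\le C\big(\gamma^2+(\re\mu)^2\big).$$
Hence $\ip{A^+e}{e}\le C\re\mu$, and $e_\perp\to0$. The two components of $L^+e=0$ are
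$$\big(\mu A_\perp+(\zeta\cdot\bA^+)_{\perp\perp}-q\big)e_\perp+i(\eta\cdot\bA^+)_{\perp1}e_1=0,\qquad(\tilde\lambda-\sigma\mu-q)e_1+i(\eta\cdot\bA^+)_{1\perp}e_\perp=0 .$$
They show that $|\eta|+|\tilde\lambda|=o(|\mu|+|\zeta|)$, that is, $|\zeta|=o(|\mu|)$. It follows that $|e_\perp|\lesssim|\eta|/|\mu|$ and $q=b\mu^2(1+o(1))$. Since $\re\mu>0$, the second equation yields
$$(\sigma+|\mu|)|\mu|^2\lesssim|\tilde\lambda||\mu|+|\eta|^2=o(\sigma^2|\mu|+\sigma^3).$$
Thus $\mu=o(\sigma)$.

Multiply $\cL h=0$ by $e^{-\mu z}e^T$ and integrate. This is allowed at $+\infty$ since $\re\mu>0$, and at $-\infty$ by \eqref{Good}. The constant-coefficient part drops out because $e^TL^+(\mu)=0$. What remains is
$$\int e^{-\mu Z/\sigma}\,e^T\Big(\frac{A(U)-A^+}{\sigma}+\frac{i\eta}{\mu}\cdot\frac{\bA(U)-\bA^+}{\sigma}\Big)h\,dZ=0 .$$
Both difference quotients are $O(\min(1,e^{-\theta_1Z}))$, and $\eta/\mu\to0$. By \eqref{Good}, $h$ converges weakly to $(h_*,0)$ in $L^2(e^{-\theta_2Z}dZ)$. In the limit we find $\int(\Phi+1)h_*\,dZ=0$. But $\int(\Phi+1)\Phi'\,dZ=-2$. This contradiction proves Theorem \ref{Thm2}. \qed

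\section{Appendix}\label{s6}

\subsection{Results quoted from the literature}
Let $S^l$ be the class of matrix symbols with $|\pa_X^{k}\pa_{\tau,\eta}^{k'}a|\le C_{k,k'}\Lambda^{l-|k'|}$, uniformly in $\gamma\ge1$ and in all other parameters. We write $\Op$ for the left quantization in $X$.

\begin{Lemma}[{\cite[Chapter 18]{Ho}, \cite[Appendix C]{BS}}]\label{calc}\leavevmode
\begin{enumerate}
\item[(i)] $\Op(S^0)$ is bounded on $L^2$. If $a\in S^l$ and $a'\in S^{l'}$, then $\Op(a)\Op(a')-\Op(aa')\in\Op(S^{l+l'-1})$ and $\Op(a)^*-\Op(a^*)\in\Op(S^{l-1})$.
\item[(ii)] If $a\in S^l$ and $\re a\ge0$, then $\re\ip{\Op(a)W}{W}\ge-C|\Lambda^{(l-1)/2}W|_0^2$.
\item[(iii)] Let $a(X,\var\zeta)$ and $a'(X,\var\zeta)$ take values in bounded operators between Hilbert spaces. Assume that they are smooth, with bounded derivatives in $X$, that $a$ is compactly supported in $\var\zeta$, and that $a'$ is polynomial in $\var\zeta$. Then $\Op(a)$ is bounded and $\Op(a)\Op(a')=\Op(aa')+O(\var)$ on $L^2$.
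\end{enumerate}
\end{Lemma}

In Section \ref{s3}, we use (i) with the symbols $\Theta$, $(\var/r)\Lambda\Theta$ and $r(\var\Lambda)^{-1}\Theta_1$, all of which are bounded in $S^0$.

\begin{Lemma}[{\cite{Ma1,Me2}, \cite[Chapter 12]{BS}}]\label{Maj}
Assume {\rm(H1)}, {\rm(S1)} and {\rm(S2)}. If $G^\pm$ and $G_0$ are $H^\infty$ and vanish near $t=-T_0$, then the linearized shock problem
\begin{equation}\label{Majda}
\left\{\begin{aligned}
&\pa_s\big(A(u^\pm)w^\pm\big)+\sum_\alpha\pa_\alpha\big(A_\alpha(u^\pm)w^\pm\big)=G^\pm,&&\pm s>0,\\
&[A(u)w]+\sum_\alpha\pa_\alpha\big(\psi[f_\alpha]\big)=G_0,&&s=0,
\end{aligned}\right.
\end{equation}
has an $H^\infty$ solution $(w^\pm,\psi)$ that vanishes near $t=-T_0$.
\end{Lemma}

\subsection{Construction of the symmetrizers}
Let $\mathcal P$ be the compact set of values of $(u^+,u^-,p)$ on the front.

\begin{Lemma}\label{sym}
For every $\delta>0$ there are $\rho_0,C_\delta>0$ and smooth Hermitian matrices $\Sigma^\pm$, defined for $(u^+,u^-,p)$ near $\mathcal P$, $|\zeta|=1$, $\gamma\ge0$ and $0\le\rho\le\rho_0$, such that
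\begin{equation}\label{sym1}
\pm\re\big(\Sigma^\pm(H^\pm+\rho Q^\pm)\big)\ge-\delta(\gamma+\rho)
\end{equation}
and, for all $(V^+,V^-,\psi)\in\C^{2n+1}$,
\begin{equation}\label{sym2}
\sum_\pm\ip{\Sigma^\pm V^\pm}{V^\pm}+C_\delta\Big|V^+-V^-+\psi\sum_\alpha\zeta_\alpha[f_\alpha]\Big|^2\ge|V^+|^2+|V^-|^2+|\psi|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Both inequalities are preserved by a partition of unity. So we work near a base point with $(u^+,u^-,p)\in\mathcal P$ and $\rho=0$. Values at the base point carry a bar, and near it we do not require $|\zeta|=1$. Let $\mathbb E^\pm_*$ be limits of $\mathbb E^\pm(\bar\lambda+\gamma',\bar\eta)$ along a sequence $\gamma'\downarrow0$. The inequality in (S2) passes to these limits.

Consider the sign $+$ and omit it; the other sign follows by reflecting $x_d$. Put $M=H+\rho Q$. Call a Hermitian matrix \emph{admissible} if, for every $\delta>0$, it is the base value of a smooth Hermitian $\Sigma$ with $\re(\Sigma M)\ge-\delta(\gamma+\rho)$ near the base point. Admissible matrices form a convex cone. We claim:
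\begin{equation}\label{claim}
\text{if }\Xi\ge0\text{ and }\tr(\bar\Sigma\Xi)\le0\text{ for all admissible }\bar\Sigma,\text{ then }\ran\Xi\subset\mathbb E_* .
\end{equation}

Let us first deduce the lemma. Denote by $\mathcal B$ the linear map inside the absolute value in \eqref{sym2}. Consider the convex cone of matrices ${\rm diag}(\bar\Sigma^+,\bar\Sigma^-,0)+C\bar{\mathcal B}^*\bar{\mathcal B}$, with $\bar\Sigma^\pm$ admissible and $C\ge0$. Suppose that it contains no positive definite matrix. By the Hahn--Banach theorem, some $\Xi\ge0$, $\Xi\neq0$, has nonpositive trace against the whole cone. Then $\bar{\mathcal B}\Xi=0$. By \eqref{claim} applied to the diagonal blocks, $\ran\Xi\subset\mathbb E_*^+\times\mathbb E_*^-\times\C$. This contradicts (S2). So the cone contains a matrix $\ge2I$, and the lemma follows by continuity. We now prove \eqref{claim}.

\emph{Step 1: growing modes.} Let $\Pi$ be the spectral projection of $M$ that continues the eigenvalues of $\bar H$ with positive real part. By Lyapunov's lemma, there is $G>0$ with $\re(G\bar H)>0$ on $\ran\bar\Pi$. Then $\re(\Pi^*G\Pi M)\ge0$ near the base point. So $\bar\Pi^*G\bar\Pi$ is admissible, and $\bar\Pi\Xi=0$. This proves \eqref{claim} if $\bar\gamma>0$. From now on $\bar\gamma=0$.

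\emph{Step 2: polynomial symmetrizers.} Let $k=(\tau,\eta)$ and write
$$M=iN+\gamma M_1+\rho M_2,\qquad N=-(k\cdot\bA)A^{-1},\qquad M_1=-A^{-1},\qquad M_2=Q .$$
Let $J=-SA^{-1}=-A^{-T}S$. Both $J$ and $JN$ are real symmetric, and $JM_1=A^{-T}SA^{-1}>0$. At the base point $M_2=-q(k,N)A^{-1}$. So if $\bar Ne=\xi e$ with $\xi$ real and $e\ne0$, then by \eqref{qpos}
\begin{equation}\label{signs}
\ip{\bar J\bar M_2e}{e}=q(\bar k,\xi)\ip{\bar J\bar M_1e}{e}>0 .
\end{equation}

Let $\pi$ be a real polynomial that is nonnegative at the real eigenvalues of $\bar N$. We show that $\bar J\pi(\bar N)$ is admissible. Take $\Sigma=J\pi(N)+\gamma F_1+\rho F_2$, with $F_1,F_2$ constant and Hermitian. Since $\re(iJ\pi(N)N)=0$, it suffices to find $F_l$, $l=1,2$, with
$$\re\big(\bar J\pi(\bar N)\bar M_l\big)+\re(iF_l\bar N)>-\delta/2 .$$
If there is no such $F_l$, the Hahn--Banach theorem gives $\Xi'\ge0$, $\Xi'\ne0$, with
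$$\bar N\Xi'=\Xi'\bar N^*,\qquad\re\tr\big(\bar J\pi(\bar N)\bar M_l\Xi'\big)<0 .$$
By the first relation, $\bar N$ preserves $\ran\Xi'$ and is self-adjoint there for the inner product defined by $\Xi'^{-1}$. Hence $\Xi'$ is a sum of matrices $ee^*$ with $\bar Ne=\xi e$ and $\xi$ real. Each of them contributes $\pi(\xi)\ip{\bar J\bar M_le}{e}\ge0$ to the trace, by \eqref{signs}. This is a contradiction.

\emph{Step 3: real eigenvalues.} Let $\xi$ be a real eigenvalue of $\bar N$, with spectral projection $\Pi_\xi$. Put $\mathbb X=\ran\Pi_\xi$ and $\sT=(\bar N-\xi)\Pi_\xi$, with $\sT^0=\Pi_\xi$. These matrices are real polynomials in $\bar N$, so Step 2 gives
\begin{equation}\label{moments}
\tr(\bar J\Pi_\xi\Xi)\le0,\qquad\tr(\bar J\sT^l\Xi)=0\quad(l\ge1).
\end{equation}
The covector associated with $(\bar k,\xi)$ is nonzero and characteristic, so its spatial part is nonzero. By (H1), for $\xi'$ near $\xi$ the matrix $\bar k\cdot\bA+\xi'A$ therefore has a single small eigenvalue. It is semisimple and analytic in $\xi'$, with an analytic $S$-orthogonal projection $\Pi'(\xi')$. Since $A$ is invertible, this eigenvalue is $c(\xi'-\xi)^\ell(1+o(1))$ for some real $c\ne0$ and some $\ell\ge1$. Comparing the poles of
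$$(\bar N-\xi')^{-1}=-A(\bar k\cdot\bA+\xi'A)^{-1}$$
gives $\sT^\ell=0$ and $\sT^{\ell-1}=c^{-1}A\Pi'(\xi)$. Thus $\ran\sT^{\ell-1}=\ker(\bar N-\xi)$, so all Jordan chains have length $\ell$. Moreover $\bar J\sT^{\ell-1}=-c^{-1}S\Pi'(\xi)$ is semidefinite, and its kernel in $\mathbb X$ is $\sT\mathbb X$.

Write $\Xi$ as a sum of matrices $ee^*$. Suppose that all the $\Pi_\xi e$ have the form $\sT^le'$ with $e'\in\mathbb X$, and that $\ell-1-2l\ge1$. By \eqref{moments},
$$0=\tr(\bar J\sT^{\ell-1-2l}\Xi)=\sum\ip{\bar J\sT^{\ell-1}e'}{e'} .$$
Hence every $e'$ is in $\sT\mathbb X$, and we may replace $l$ by $l+1$. The first part of \eqref{moments} gives the same conclusion when $\ell-1-2l=0$ and $\bar J\sT^{\ell-1}\ge0$. By induction, $\Pi_\xi\ran\Xi\subset\mathbb Y_\xi:=\sT^l\mathbb X$, where either $2l\ge\ell$, or $2l=\ell-1$ and $\bar J\sT^{\ell-1}\le0$. In both cases $\bar J\le0$ on $\mathbb Y_\xi$.

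\emph{Step 4: identification.} Let $\mathbb Y$ be the sum of the $\mathbb Y_\xi$ and of the stable subspace of $\bar H$. It does not depend on $\Xi$, and $\ran\Xi\subset\mathbb Y$ by Steps 1 and 3. Generalized eigenspaces of $\bar N$ are $\bar J$-orthogonal unless their eigenvalues are conjugate. So $\bar J\le0$ on $\mathbb Y$. Hence $\dim\mathbb Y$ is at most the number of negative eigenvalues of $\bar J$, which is $\dim\mathbb E_*$.

Conversely, let $e\in\mathbb E(\bar\lambda+\gamma',\bar\eta)$ and $V(s)=e^{sH}e$. Since $\re(JH)\ge c\gamma'$, we have $\gamma'\int_0^\infty|V|^2\,ds\le C|e|^2$. For any $\Sigma$ as in the definition of admissibility and small $\gamma'$, it follows that
$$\ip{\Sigma e}{e}=-2\re\int_0^\infty\ip{\Sigma HV}{V}\,ds\le C\delta|e|^2 .$$
Let $\gamma'\to0$ and then $\delta\to0$. We see that $ee^*$ satisfies the hypothesis of \eqref{claim} for every $e\in\mathbb E_*$. So $\mathbb E_*\subset\mathbb Y$, and the two spaces coincide. This proves \eqref{claim}.
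\end{proof}

\end{document}
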